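\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Norm}[1]{\lVert#1\rVert}
\newcommand{\st}{\: :\:}
\newcommand{\logeps}{\lvert\log\eps\rvert}
\newcommand{\E}{\mathcal{E}^\eps}
\newcommand{\J}{\mathcal{J}^\eps}
\newcommand{\Neps}{\mathcal{N}^\eps}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the desingularization of vortices]{A short proof of the desingularization of vortices for the Euler equation}
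\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Smets and Van Schaftingen by which a stationary point vortex in a bounded planar domain is a limit of stationary classical solutions of the Euler equation.
We recover their full asymptotic description of the least energy solutions of $-\eps^2\Delta u=(u-q-\frac{\kappa}{2\pi}\log\frac1\eps)_+^p$, with $q$ merely continuous.
All the a priori bounds come from the energy identity and the Green representation formula.
The position and the shape of the vortex then follow from one comparison inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Point vortices for the Euler equation}

A stationary flow of an ideal fluid in a bounded simply-connected domain $\Omega\subset\R^2$ is described by a velocity $\mathbf{v}$ and a pressure $P$ such that
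\begin{equation}
\label{eqEuler}
\left\{
\begin{aligned}
  \nabla\cdot\mathbf{v}&=0 && \text{in $\Omega$},\\
  \mathbf{v}\cdot\nabla\mathbf{v}&=-\nabla P && \text{in $\Omega$},\\
  n\cdot\mathbf{v}&=v_n && \text{on $\partial\Omega$}.
\end{aligned}
\right.
\end{equation}
Here $n$ is the outward normal and the flux $v_n$ is given, with $\int_{\partial\Omega}v_n=0$.
The vorticity of the flow is $\omega=\partial_1\mathbf{v}_2-\partial_2\mathbf{v}_1$.
With the notation $x^\perp=(x_2,-x_1)$, the irrotational solution is $(\nabla\psi_0)^\perp$, where
\begin{equation}
\label{eqpsi0}
  -\Delta\psi_0=0\quad\text{in $\Omega$},\qquad \frac{\partial\psi_0}{\partial\tau}=v_n\quad\text{on $\partial\Omega$},
\end{equation}
and $\tau$ is the counterclockwise unit tangent.

A point vortex of strength $\kappa$ is a singular flow whose vorticity is $\kappa\delta_x$.
Write the Dirichlet Green function of $-\Delta$ in $\Omega$ as
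\[
  G(x,z)=\Gamma(x-z)+H(x,z),\qquad \Gamma(x)=\frac1{2\pi}\log\frac1{\abs{x}}.
\]
The vortex is at rest when $x$ is a critical point of the Kirchhoff--Routh function
\begin{equation}
\label{eqKR}
  \W(x)=\frac{\kappa^2}{2}H(x,x)+\kappa\psi_0(x),
\end{equation}
see C.\thinspace C.\thinspace Lin \cite{Lin}.

\subsection{Desingularization of vortices}

D.\thinspace Smets and J.\thinspace Van Schaftingen \cite{SVS} showed that regular stationary flows can concentrate at the maximum points of $\W$.

\begin{theorem}
\label{thmEuler}
Let $\Omega\subset\R^2$ be a bounded simply-connected Lipschitz domain, let $v_n\in L^s(\partial\Omega)$, $s>1$, have zero mean, and let $\kappa>0$.
There are a constant $C$, points $x^\eps\in\Omega$ and solutions $\mathbf{v}_\eps\in C^\infty(\Omega;\R^2)$ of \eqref{eqEuler}, $\eps>0$, whose vorticities $\omega^\eps$ satisfy $\supp\omega^\eps\subset B(x^\eps,C\eps)$ and, as $\eps\to0$,
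\[
  \int_\Omega\omega^\eps\to\kappa,\qquad \W(x^\eps)\to\sup_\Omega\W.
\]
\end{theorem}

They deduce this from a precise description of the least energy solutions of
\begin{equation}
\label{problemPeps}
\left\{
\begin{aligned}
  -\Delta u^\eps&=\frac1{\eps^2}f(u^\eps-q^\eps) && \text{in $\Omega$},\\
  u^\eps&=0 && \text{on $\partial\Omega$},
\end{aligned}
\right.
\tag{\protect{$\mathcal{P}^\eps$}}
\end{equation}
where $f(s)=s_+^p$ and $q^\eps=q+\frac{\kappa}{2\pi}\log\frac1\eps$.
That description is Theorem~\ref{thmMain} below.
The purpose of this paper is to give a simpler proof of both theorems.

\medskip

Earlier proofs of results of this kind belong to two families.

The \emph{stream-function method} works with $u^\eps$.
The logarithmic term in $q^\eps$ was suggested by M.\thinspace S.\thinspace Berger and L.\thinspace E.\thinspace Fraenkel \cite{BF}.
In \cite{SVS}, the connected components of the set $\{u^\eps>q^\eps\}$ are controlled by capacity estimates and sorted into vanishing and essential ones.
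A blow-up analysis shows that there is only one essential cluster, and its profile is identified through a symmetry theorem of L.\thinspace A.\thinspace Caffarelli and A.\thinspace Friedman \cite{CF}.
S.\thinspace de Valeriola and J.\thinspace Van Schaftingen \cite{dVVS} adapted this approach to vortex rings and to the lake equation.
D.\thinspace Cao, Z.\thinspace Liu and J.\thinspace Wei \cite{CLW} reached other critical points of the Kirchhoff--Routh function by a Lyapunov--Schmidt reduction.

The \emph{vorticity method} maximizes an energy among vorticities of prescribed integral.
B.\thinspace Turkington \cite{Turkington} obtained concentrated vortex patches in this way.
The work closest to ours is that of D.\thinspace Cao, G.\thinspace Wang and W.\thinspace Zhan \cite{CWZ}, who treat a large class of functions $f$ when $v_n=0$.
They impose an auxiliary constraint $\omega\le\Lambda/\eps^2$, bound the Lagrange multiplier through a Sobolev estimate on the vortex core, and then show that the constraint is inactive when $\Lambda$ is large.
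This yields solutions of circulation exactly $\kappa$, but does not describe the least energy solutions of \eqref{problemPeps}.

\medskip

We keep the solutions of \cite{SVS} and estimate them through their vorticity.
The main observation is that, since $q^\eps$ is prescribed and $f$ is superlinear, the energy identity gives at once
\[
  \int_\Omega\omega^\eps\le\kappa+O\bigl(\logeps^{-1}\bigr).
\]
Once this is known, the Green representation formula at a point of the vortex becomes a sum of four terms that are all bounded from below; see \eqref{eqKey}.
They control the height of the vortex, its circulation, its diameter and its distance to the boundary, and they are bounded all together.
The rescaled vorticities are thus compact.
Comparing their limit with its translates gives the position of the vortex, and comparing it with its polarizations gives the shape.
The proof needs no capacity estimate, no discussion of connected components, no truncation, no linearization and no external symmetry theorem.

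Several of the ingredients are borrowed.
Bounding the diameter of a vortex by the representation formula is Turkington's idea \cite{Turkington}, and a logarithmic bound on the height is used in \cite{CWZ}.
In both papers the energy serves to bound the multiplier in terms of the circulation; we use this relation in the opposite direction.
The dual functional goes back to H.\thinspace Berestycki and H.\thinspace Brezis \cite{BB}, and the duality to J.\thinspace F.\thinspace Toland \cite{Toland}.
The polarization inequality is due to A.\thinspace Baernstein and B.\thinspace A.\thinspace Taylor \cite{BT}; see \cite{MVS} for its use on ground states.

Section~\ref{sectSingle} contains the proof of Theorem~\ref{thmMain}, and Section~\ref{sectEuler} that of Theorem~\ref{thmEuler}.
The facts that we need on the Green function are collected in the appendix.
We do not discuss the variants in \cite{SVS} for prescribed circulations around holes, unbounded domains or vortex pairs.

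\section{Least energy vortices in bounded domains}
\label{sectSingle}

Throughout this section $\Omega\subset\R^2$ is a bounded Lipschitz domain, $q\in C(\overline\Omega)$ and $\kappa>0$.\footnote{In \cite{SVS}, $\Omega$ is simply connected and $q\in W^{1,r}(\Omega)$ with $r>2$, which implies $q\in C(\overline\Omega)$.}
The parameter $\eps\in(0,1)$ is small enough that $q^\eps>0$ on $\overline\Omega$.
The function $f\in C^1(\R)$ vanishes on $(-\infty,0]$ and satisfies, for some $1<p\le\bar p<\infty$,
\begin{equation}
\label{eqHypf}
  0<pf(s)\le sf'(s)\le C(1+s^{\bar p})\qquad\text{for $s>0$}.
\end{equation}
The main example is $f(s)=s_+^p$.
We allow other functions only because this costs nothing and produces $C^\infty$ flows.
By integration, $F(s)=\int_0^sf$ satisfies
\begin{equation}
\label{eqAR}
  (p+1)F(s)\le sf(s).
\end{equation}
The energy, the Nehari manifold and the least energy level are
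\begin{gather*}
  \E(u)=\int_\Omega\Bigl(\frac{\abs{\nabla u}^2}{2}-\frac1{\eps^2}F(u-q^\eps)\Bigr),\\
  \Neps=\bigl\{u\in H^1_0(\Omega)\setminus\{0\}\st\langle d\E(u),u\rangle=0\bigr\},\qquad c^\eps=\inf_{\Neps}\E.
\end{gather*}
The next statement is classical (see \cite[Chapter 4]{Willem}); we recall the argument for completeness.

\begin{proposition}
\label{propExistence}
The level $c^\eps$ is achieved, every minimizer solves \eqref{problemPeps}, and
\begin{equation}
\label{eqMinimax}
  c^\eps\le\max_{t>0}\E(tu)\qquad\text{for every $u\in H^1_0(\Omega)$ with $u_+\ne0$}.
\end{equation}
\end{proposition}

\begin{proof}
Since $q^\eps>0$, we have $sf'(s-q^\eps)\ge pf(s-q^\eps)$.
Hence, if $u_+\neq0$, the function $h(t)=\eps^{-2}t^{-p}\int_\Omega uf(tu-q^\eps)$ is nonnegative, nondecreasing, and positive for large $t$.
As $\frac{d}{dt}\E(tu)=t\bigl(\Norm{\nabla u}_2^2-t^{p-1}h(t)\bigr)$, the ray through $u$ meets $\Neps$ exactly once, at the point where $\E$ is maximal on it.
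This proves \eqref{eqMinimax}.

On $\Neps$ we have $\E(u)\ge(\frac12-\frac1{p+1})\Norm{\nabla u}_2^2$ by \eqref{eqAR}, and
$\Norm{u_+}_{\bar p+1}^2\le C\Norm{\nabla u}_2^2\le C_\eps\Norm{u_+}_{\bar p+1}^{\bar p+1}$ by Sobolev's inequality and \eqref{eqHypf}.
By Rellich's theorem, some minimizing sequence $(u_k)$ therefore has a weak limit $u$ with $u_+\ne0$, and $\E(tu)\le\liminf\E(tu_k)\le c^\eps$ for all $t>0$.
So a multiple of $u$ is a minimizer.
Finally, at any $u\in\Neps$, the derivative of the constraint in the direction $u$ is at most $(1-p)\Norm{\nabla u}_2^2<0$, so the Lagrange multiplier of a minimizer vanishes.
\end{proof}

Let $u^\eps$ be any minimizer, and set
\begin{gather*}
  \psi^\eps=u^\eps-q^\eps,\qquad A^\eps=\{x\in\Omega\st\psi^\eps(x)>0\},\qquad \omega^\eps=\frac1{\eps^2}f(\psi^\eps),\\
  \kappa^\eps=\int_\Omega\omega^\eps,\qquad x^\eps=\frac1{\kappa^\eps}\int_\Omega x\,\omega^\eps(x)\,dx.
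\end{gather*}
We write $\G\omega=\int_\Omega G(\cdot,z)\omega(z)\,dz$.
Since $\omega^\eps\in L^2(\Omega)$, the function $u^\eps=\G\omega^\eps$ is bounded and continuous; since $u^\eps\ne0$, we have $\kappa^\eps>0$.
In agreement with \eqref{eqKR}, we put
\[
  \W(x)=\frac{\kappa^2}{2}H(x,x)-\kappa q(x).
\]

When $f(s)=s_+^p$, the limiting profile is the radial solution $U_\kappa$ of
\begin{equation}
\label{eqUkappa}
  -\Delta U_\kappa=f(U_\kappa)\quad\text{in $\R^2$},\qquad\int_{\R^2}f(U_\kappa)=\kappa.
\end{equation}
It exists and is unique.
Indeed, a radial solution of the equation is determined by its value at $0$, and is nonconstant exactly when this value is positive.
The scaling $U\mapsto bU(b^{(p-1)/2}\,\cdot)$ preserves the equation and multiplies both $U(0)$ and $\int f(U)$ by $b$.
The function $U_\kappa$ is radially decreasing, vanishes at some radius $\rho_\kappa$, and equals $\frac\kappa{2\pi}\log\frac{\rho_\kappa}{\abs{y}}$ for $\abs{y}\ge\rho_\kappa$.
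By Newton's theorem,
\begin{equation}
\label{eqNewton}
  U_\kappa=\Gamma*f(U_\kappa)+\frac{\kappa}{2\pi}\log\rho_\kappa.
\end{equation}
We also set
\[
  \mathcal{C}=\frac{\kappa^2}{4\pi}\log\rho_\kappa+\int_{B(0,\rho_\kappa)}\Bigl(\frac{\abs{\nabla U_\kappa}^2}{2}-\frac{U_\kappa^{p+1}}{p+1}\Bigr).
\]

The following is \cite[Theorem 2]{SVS}, under weaker assumptions on $\Omega$ and $q$.

\begin{theorem}
\label{thmMain}
Let $f(s)=s_+^p$ with $1<p<\infty$. As $\eps\to0$,
\begin{equation}
\label{eqMainu}
  u^\eps=U_{\kappa^\eps}\Bigl(\frac{\cdot-x^\eps}{\eps}\Bigr)+\kappa^\eps\Bigl(\frac1{2\pi}\log\frac1{\eps\rho_{\kappa^\eps}}+H(x^\eps,\cdot)\Bigr)+o(1)
\end{equation}
in each of the spaces $W^{2,1}_{\mathrm{loc}}(\Omega)$, $W^{1,2}_0(\Omega)$ and $L^\infty(\Omega)$. Moreover,
\begin{gather}
\label{eqMainkappa}
  \kappa^\eps=\kappa+\frac{2\pi}{\logeps}\Bigl(q(x^\eps)-\kappa H(x^\eps,x^\eps)-\frac\kappa{2\pi}\log\frac1{\rho_\kappa}\Bigr)+o\bigl(\logeps^{-1}\bigr),\\
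\label{eqMainW}
  \W(x^\eps)\to\sup_\Omega\W,\\
\label{eqMainA}
  B\bigl(x^\eps,\eps\rho_\kappa-o(\eps)\bigr)\subset A^\eps\subset B\bigl(x^\eps,\eps\rho_\kappa+o(\eps)\bigr),\\
\label{eqMainE}
  \E(u^\eps)=\frac{\kappa^2}{4\pi}\logeps-\W(x^\eps)+\mathcal{C}+o(1).
\end{gather}
\end{theorem}

We first bound $c^\eps$ from above, with an arbitrary profile at an arbitrary point, and then analyze $u^\eps$.
Until Proposition~\ref{propProfile}, $f$ is any function satisfying \eqref{eqHypf}.
From now on, constants do not depend on $\eps$.

\subsection{Upper bounds by duality}

For $t\ge0$, let $F^*(t)=\sup_{s\ge0}\bigl(st-F(s)\bigr)$.
Since $f(s)\ge f(1)s$ for $s\ge1$, the function $F^*$ is continuous and $0=F^*(0)\le F^*(t)\le C(1+t^2)$.
Young's inequality reads
\begin{equation}
\label{eqYoung}
  F(s)+F^*(t)\ge st\qquad\text{for $s\in\R$ and $t\ge0$},
\end{equation}
with equality when $t=f(s)$.
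For $0\le\omega\in L^\infty(\Omega)$, define
\[
  \J(\omega)=\int_\Omega\Bigl(q^\eps\omega+\frac1{\eps^2}F^*(\eps^2\omega)-\frac12\,\omega\,\G\omega\Bigr).
\]
Using $\int_\Omega\abs{\nabla\G\omega}^2=\int_\Omega\omega\,\G\omega$ and \eqref{eqYoung} with $s=\G\omega-q^\eps$ and $t=\eps^2\omega$, we get
\begin{equation}
\label{eqDuality}
  \E(\G\omega)\le\J(\omega),\qquad c^\eps=\E(u^\eps)=\J(\omega^\eps).
\end{equation}

We call \emph{profile} a nonnegative, bounded, compactly supported function $\zeta$ on $\R^2$, and we set
\[
  \I(\zeta)=\int_{\R^2}\Bigl(F^*(\zeta)-\frac12\,\zeta\,(\Gamma*\zeta)\Bigr),\qquad
  \zeta_{\hat x,\eps}=\frac1{\eps^2}\,\zeta\Bigl(\frac{\cdot-\hat x}{\eps}\Bigr).
\]
Suppose that $\supp\zeta\subset B(0,R)$ and $B(\hat x,R\eps)\subset\Omega$, and let $m=\int_{\R^2}\zeta$.
A change of variables gives
\begin{equation}
\label{eqScaling}
  \G\zeta_{\hat x,\eps}(x)=\frac m{2\pi}\logeps+(\Gamma*\zeta)\Bigl(\frac{x-\hat x}\eps\Bigr)+\int_{\R^2}H(x,\hat x+\eps y)\zeta(y)\,dy.
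\end{equation}
Inserting this in $\J$ and writing $2\kappa m-m^2=\kappa^2-(m-\kappa)^2$, we obtain
\begin{multline}
\label{eqExpansion}
  \J(\zeta_{\hat x,\eps})=\frac{\kappa^2-(m-\kappa)^2}{4\pi}\logeps+\I(\zeta)\\
  +mq(\hat x)-\frac{m^2}2H(\hat x,\hat x)+(m+m^2)\,o(1).
\end{multline}
The term $o(1)$ is bounded by the oscillations of $q$ on $B(\hat x,R\eps)$ and of $H$ on $B(\hat x,R\eps)^2$.
For fixed $R$, it is thus uniform in $\zeta$ and locally uniform in $\hat x\in\Omega$.

\begin{lemma}
\label{lemUpper}
For every $\hat x\in\Omega$ and every profile $\zeta$ with $\int_{\R^2}\zeta=\kappa$,
\[
  c^\eps\le\frac{\kappa^2}{4\pi}\logeps+\I(\zeta)-\W(\hat x)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eqMinimax}, \eqref{eqDuality} and \eqref{eqExpansion},
\[
  c^\eps\le\sup_{t>0}\J(t\zeta_{\hat x,\eps})
  =\frac{\kappa^2}{4\pi}\logeps+\sup_{t>0}\Bigl(\phi(t)-\frac{\kappa^2}{4\pi}\logeps(t-1)^2+(1+t^2)\,o(1)\Bigr),
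\]
where $\phi(t)=\I(t\zeta)+t\kappa q(\hat x)-\frac12t^2\kappa^2H(\hat x,\hat x)$ is continuous and $\phi(t)\le C(1+t^2)$.
For each $\delta>0$, the expression in the last supremum tends to $-\infty$ uniformly on $\{\abs{t-1}\ge\delta\}$.
Hence this supremum tends to $\phi(1)=\I(\zeta)-\W(\hat x)$.
\end{proof}

\subsection{Asymptotic behavior of the minimizers}

\subsubsection{Step 1: The total vorticity}

Testing \eqref{problemPeps} against $u^\eps=\psi^\eps+q^\eps$ and using \eqref{eqAR}, we have
\[
  2c^\eps=\int_\Omega q^\eps\omega^\eps+\frac1{\eps^2}\int_\Omega\bigl(\psi^\eps f(\psi^\eps)-2F(\psi^\eps)\bigr)
  \ge\kappa^\eps\Bigl(\frac\kappa{2\pi}\logeps+\min_{\overline\Omega}q\Bigr).
\]
On the other hand, $2c^\eps\le\frac{\kappa^2}{2\pi}\logeps+C$ by Lemma~\ref{lemUpper}. Therefore, for small $\eps$,
\begin{equation}
\label{eqMass}
  \kappa^\eps\le\kappa+\frac{C}{\logeps}.
\end{equation}

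\subsubsection{Step 2: Size and position of the vorticity set}

\begin{proposition}
\label{propBounds}
There are $C,R>0$ and a compact set $K\subset\Omega$ such that, for small $\eps$,
\[
  \psi^\eps\le C,\qquad\abs{\kappa^\eps-\kappa}\le\frac C{\logeps},\qquad\overline{A^\eps}\subset B(x^\eps,R\eps)\subset K.
\]
\end{proposition}

\begin{proof}
Let $x\in A^\eps$ and write $\log_+=\max(\log,0)$.
The identity $\psi^\eps(x)=\G\omega^\eps(x)-q^\eps(x)$ can be arranged as
\begin{multline}
\label{eqKey}
  2\pi\psi^\eps(x)+(\kappa-\kappa^\eps)\logeps+\int_\Omega\log_+\frac{\abs{x-z}}\eps\,\omega^\eps(z)\,dz-2\pi\int_\Omega H(x,z)\omega^\eps(z)\,dz\\
  =\int_\Omega\log_+\frac\eps{\abs{x-z}}\,\omega^\eps(z)\,dz-2\pi q(x).
\end{multline}
Each of the four terms on the left is bounded from below, uniformly in $x$ and $\eps$.
Indeed, the first and the third are nonnegative, the second is covered by \eqref{eqMass}, and $H$ is bounded from above (Lemma~\ref{lemGreen}).

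Let $M=\sup_\Omega\psi^\eps$, so that $\omega^\eps\le f(M)/\eps^2$, and let $\delta=(1+f(M))^{-1/2}$. Then
\[
  \int_\Omega\log_+\frac\eps{\abs{x-z}}\,\omega^\eps(z)\,dz
  \le\kappa^\eps\log\frac1\delta+\frac{f(M)}{\eps^2}\int_{B(0,\delta\eps)}\log\frac{\delta\eps}{\abs{z}}\,dz
  \le\kappa^\eps\log\frac1\delta+\frac\pi2.
\]
Since $f$ has polynomial growth, the right-hand side of \eqref{eqKey} is at most $C\log(2+M)$.
Taking the supremum over $x\in A^\eps$ gives $M\le C\log(2+M)$, so $M\le C$.
It follows that \emph{each of the four terms is also bounded from above.}

The bound on the second term gives $\abs{\kappa^\eps-\kappa}\le C/\logeps$.
Next, if $x,x'\in A^\eps$, every $z$ lies at distance at least $\abs{x-x'}/2$ from $x$ or from $x'$.
Adding the bounds on the third term at $x$ and at $x'$, we get
\[
  \kappa^\eps\log_+\frac{\abs{x-x'}}{2\eps}\le C.
\]
Thus $\diam A^\eps\le C\eps$, and $\overline{A^\eps}\subset B(x^\eps,R\eps)$ because $x^\eps$ is a barycenter of $A^\eps$.
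Finally, if points $x\in A^\eps$ converged to a point of $\partial\Omega$ along a sequence $\eps\to0$, then $\sup_{A^\eps}H(x,\cdot)\to-\infty$ by Lemma~\ref{lemGreen}.
This would contradict the bound on the fourth term.
\end{proof}

\subsubsection{Step 3: Asymptotics at the scale of the vortex}

Define $\zeta^\eps$ by $\omega^\eps=(\zeta^\eps)_{x^\eps,\eps}$, with $\omega^\eps$ extended by $0$, and let $V^\eps(y)=\psi^\eps(x^\eps+\eps y)$.
By Proposition~\ref{propBounds}, the profiles $\zeta^\eps$ are uniformly bounded and supported in $B(0,R)$.
On any given ball, for small $\eps$, $V^\eps$ is defined and $\zeta^\eps=f(V^\eps)$.
By \eqref{eqScaling},
\begin{equation}
\label{eqVeps}
  V^\eps=\Gamma*\zeta^\eps+a^\eps+o(1)\qquad\text{locally uniformly in $\R^2$},
\end{equation}
where the constants
\begin{equation}
\label{eqaeps}
  a^\eps=\frac{\kappa^\eps-\kappa}{2\pi}\logeps+\kappa H(x^\eps,x^\eps)-q(x^\eps)
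\end{equation}
are bounded.
The functions $\Gamma*\zeta^\eps$ are bounded in $C^1_{\mathrm{loc}}(\R^2)$.
By Ascoli's theorem, every sequence $\eps\to0$ thus has a subsequence along which $x^\eps\to x_*\in\Omega$, $a^\eps\to a$ and $V^\eps\to V$ locally uniformly.
Then $\zeta^\eps\to\zeta_*=f(V)$ uniformly, and
\begin{equation}
\label{eqLimit}
  V=\Gamma*\zeta_*+a,\qquad\int_{\R^2}\zeta_*=\kappa,\qquad\int_{\R^2}y\,\zeta_*(y)\,dy=0.
\end{equation}
Since $(\kappa^\eps-\kappa)^2\logeps\to0$, it follows from \eqref{eqDuality} and \eqref{eqExpansion} that, along this subsequence,
\begin{equation}
\label{eqLevel}
  c^\eps=\J(\omega^\eps)=\frac{\kappa^2}{4\pi}\logeps+\I(\zeta_*)-\W(x_*)+o(1).
\end{equation}
Together with Lemma~\ref{lemUpper}, this yields the comparison inequality
\begin{equation}
\label{eqComparison}
  \I(\zeta_*)-\W(x_*)\le\I(\zeta)-\W(\hat x)
\end{equation}
for every $\hat x\in\Omega$ and every profile $\zeta$ of integral $\kappa$.
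The choice $\zeta=\zeta_*$ shows that $\W(x_*)=\sup_\Omega\W$.
As the initial sequence was arbitrary, we have proved the following.

\begin{corollary}
\label{corLocation}
As $\eps\to0$, $\W(x^\eps)\to\sup_\Omega\W$.
\end{corollary}

This is all that Theorem~\ref{thmEuler} requires.
The choice $\hat x=x_*$ determines the shape.

\begin{proposition}
\label{propProfile}
Let $f(s)=s_+^p$. As $\eps\to0$, we have $V^\eps\to U_\kappa$ locally uniformly, $\zeta^\eps\to f(U_\kappa)$ uniformly, and $a^\eps\to\frac\kappa{2\pi}\log\rho_\kappa$.
\end{proposition}

\begin{proof}
Consider a subsequence as above; we show that $\zeta_*$ is radial.
Let $e$ be a unit vector, let $\Pi=\{y\st y\cdot e>0\}$, and let $\sigma$ be the reflection across $\partial\Pi$.
Write $\zeta_*=b+d$, with $b\circ\sigma=b$ and $d\circ\sigma=-d$.
Let $\zeta=b+\tilde d$, where $\tilde d=\abs{d}$ on $\Pi$ and $\tilde d\circ\sigma=-\tilde d$.
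On each pair $\{y,\sigma y\}$, the function $\zeta$ takes the same two values as $\zeta_*$.
So $\zeta$ is a profile of integral $\kappa$, and $\int F^*(\zeta)=\int F^*(\zeta_*)$.
Even and odd functions are orthogonal for the kernel $\Gamma$, so \eqref{eqComparison} gives
\[
  0\ge\I(\zeta_*)-\I(\zeta)=\int_\Pi\int_\Pi\bigl(\Gamma(y-y')-\Gamma(y-\sigma y')\bigr)\bigl(\abs{d(y)d(y')}-d(y)d(y')\bigr)\,dy\,dy'.
\]
The first factor is positive and the second is nonnegative.
Hence $d$ does not change sign in $\Pi$.
But \eqref{eqLimit} gives
\[
  2\int_\Pi(y\cdot e)\,d(y)\,dy=\int_{\R^2}(y\cdot e)\,\zeta_*(y)\,dy=0,
\]
so $d=0$.
Thus $\zeta_*$ is symmetric across every line through the origin, that is, radial.

By \eqref{eqLimit}, $V$ is then a radial solution of \eqref{eqUkappa}.
Therefore $V=U_\kappa$, and $a=\frac\kappa{2\pi}\log\rho_\kappa$ by \eqref{eqNewton}.
These limits do not depend on the subsequence.
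\end{proof}

\subsubsection{Step 4: Asymptotics in the whole domain}

\begin{proposition}
\label{propGlobal}
If $f(s)=s_+^p$, then \eqref{eqMainu} holds in $W^{2,1}_{\mathrm{loc}}(\Omega)$, $W^{1,2}_0(\Omega)$ and $L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Let $\theta^\eps=\zeta^\eps-f(U_{\kappa^\eps})$.
Then $\int_{\R^2}\theta^\eps=0$, and $\Norm{\theta^\eps}_\infty\to0$ by Proposition~\ref{propProfile}.
Enlarging $R$ and $K$ if necessary, we also have $\supp\theta^\eps\subset B(0,R)$ and $B(x^\eps,R\eps)\subset K$.
By \eqref{eqScaling}, \eqref{eqNewton} and the mean value property of $H(x,\cdot)$, the explicit part of \eqref{eqMainu} is exactly $\G\bigl(f(U_{\kappa^\eps})_{x^\eps,\eps}\bigr)$.
The remainder is therefore
\[
  w^\eps=\G\bigl((\theta^\eps)_{x^\eps,\eps}\bigr)=(\Gamma*\theta^\eps)\Bigl(\frac{\cdot-x^\eps}\eps\Bigr)+\int_{\R^2}H(\cdot,x^\eps+\eps y)\theta^\eps(y)\,dy.
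\]
The last term is harmonic, and it tends to $0$ uniformly because $H$ is bounded on $\Omega\times K$.
It thus tends to $0$ in $C^2_{\mathrm{loc}}(\Omega)$ as well.

Since $\theta^\eps$ has zero mean, we have for $\abs{y}\ge2R$
\[
  \abs{\Gamma*\theta^\eps(y)}\le C\frac{\Norm{\theta^\eps}_\infty}{\abs{y}},\qquad
  \abs{D^2(\Gamma*\theta^\eps)(y)}\le C\frac{\Norm{\theta^\eps}_\infty}{\abs{y}^3}.
\]
On $B(0,2R)$ we use $\abs{\Gamma*\theta^\eps}\le C\Norm{\theta^\eps}_\infty$ and the identity $\Norm{D^2(\Gamma*\theta^\eps)}_{L^2(\R^2)}=\Norm{\theta^\eps}_{L^2(\R^2)}$ \cite[Theorem 9.9]{GT}.
Altogether,
\[
  \Norm{\Gamma*\theta^\eps}_{L^\infty(\R^2)}+\Norm{D^2(\Gamma*\theta^\eps)}_{L^1(\R^2)}\le C\Norm{\theta^\eps}_\infty\to0.
\]
Both quantities on the left are invariant under dilations.
Hence $w^\eps\to0$ in $L^\infty(\Omega)$ and $D^2w^\eps\to0$ in $L^1_{\mathrm{loc}}(\Omega)$.
Finally, $w^\eps\in W^{1,2}_0(\Omega)$ and
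\[
  \int_\Omega\abs{\nabla w^\eps}^2=\int_\Omega w^\eps\,(\theta^\eps)_{x^\eps,\eps}\le\Norm{w^\eps}_\infty\Norm{\theta^\eps}_1\to0.\qedhere
\]
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Assertions \eqref{eqMainu} and \eqref{eqMainW} are Proposition~\ref{propGlobal} and Corollary~\ref{corLocation}.
In view of \eqref{eqaeps}, the expansion \eqref{eqMainkappa} is the statement $a^\eps\to\frac\kappa{2\pi}\log\rho_\kappa$.
The inclusions \eqref{eqMainA} hold because $A^\eps\subset B(x^\eps,R\eps)$ and $V^\eps$ converges locally uniformly to $U_\kappa$, which is positive for $\abs{y}<\rho_\kappa$ and negative for $\abs{y}>\rho_\kappa$.
Lastly, by \eqref{eqNewton} and the equality case of \eqref{eqYoung},
\[
  \I\bigl(f(U_\kappa)\bigr)=\int_{\R^2}\Bigl(\frac12U_\kappa f(U_\kappa)-F(U_\kappa)\Bigr)+\frac{\kappa^2}{4\pi}\log\rho_\kappa=\mathcal{C},
\]
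so \eqref{eqMainE} follows from \eqref{eqLevel} and \eqref{eqMainW}.
\end{proof}

\begin{remark}
Steps 1 and 2 use minimality only through the bound $\E(u^\eps)\le\frac{\kappa^2}{4\pi}\logeps+C$.
Proposition~\ref{propBounds} therefore holds for every family of nontrivial solutions of \eqref{problemPeps} that obeys this bound.
\end{remark}

\section{Stationary solutions of the Euler equation}
\label{sectEuler}

\begin{proof}[Proof of Theorem~\ref{thmEuler}]
The boundary $\partial\Omega$ is a closed Lipschitz curve, on which $v_n$ has zero mean.
So $v_n$ has a primitive with respect to arc length, which belongs to $W^{1,s}(\partial\Omega)\subset C(\partial\Omega)\cap H^{1/2}(\partial\Omega)$.
Its harmonic extension $\psi_0\in C(\overline\Omega)\cap H^1(\Omega)$ solves \eqref{eqpsi0}.

We apply Section~\ref{sectSingle} with $q=-\psi_0$ and with $f(t)=t^2e^{-1/t}$ for $t>0$, $f(t)=0$ for $t\le0$.
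This function is $C^\infty$ and satisfies \eqref{eqHypf} with $p=\bar p=2$.
Since $q$ is harmonic, $-\Delta\psi^\eps=\eps^{-2}f(\psi^\eps)=\omega^\eps$, and $\psi^\eps\in C^\infty(\Omega)$ by interior regularity.
Set
\[
  \mathbf{v}_\eps=(\nabla\psi^\eps)^\perp,\qquad P_\eps=-\frac{\abs{\nabla\psi^\eps}^2}2-\frac1{\eps^2}F(\psi^\eps).
\]
The field $\mathbf{v}_\eps$ is divergence free, its vorticity is $\omega^\eps$, and
\[
  \mathbf{v}_\eps\cdot\nabla\mathbf{v}_\eps=\nabla\frac{\abs{\mathbf{v}_\eps}^2}2+\omega^\eps\nabla\psi^\eps=-\nabla P_\eps.
\]
As $\psi^\eps-\psi_0$ is constant on $\partial\Omega$, the normal trace of $\mathbf{v}_\eps$ is $\partial\psi_0/\partial\tau=v_n$.
Proposition~\ref{propBounds} and Corollary~\ref{corLocation} give the remaining assertions for $\eps\le\eps_0$, with $\eps_0$ small.
For larger $\eps$, one may keep $\mathbf{v}_{\eps_0}$ and $x^{\eps_0}$.
\end{proof}

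\appendix

\section{Green function estimates}

Let $\Omega$ be a bounded Lipschitz domain.
The Dirichlet problem in $\Omega$ is classically solvable for all continuous boundary data, and $H(x,\cdot)\in C(\overline\Omega)$ is the harmonic function equal to $\frac1{2\pi}\log\abs{x-\cdot}$ on $\partial\Omega$.
We have used the standard facts that $H$ is symmetric and continuous in $\Omega\times\Omega$, that $G\ge0$, and that for $\omega\in L^2(\Omega)$ the function $\G\omega$ is the solution in $H^1_0(\Omega)$ of $-\Delta u=\omega$.

\begin{lemma}
\label{lemGreen}
For $x,z\in\Omega$,
\[
  \log\dist(x,\partial\Omega)\le2\pi H(x,z)\le\log\diam\Omega.
\]
Moreover, $H(x,z)\to-\infty$ when $x$ and $z$ tend to the same point $\bar x\in\partial\Omega$.
\end{lemma}

\begin{proof}
The two inequalities follow from the maximum principle.
Given $\delta>0$, let $h\in C(\overline\Omega)$ be harmonic and equal to $\log(\abs{\cdot-\bar x}+\delta)$ on $\partial\Omega$.
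If $\abs{x-\bar x}\le\delta$, the maximum principle gives $2\pi H(x,z)\le h(z)$.
Now $h(z)\to\log\delta$ as $z\to\bar x$, and $\delta$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem{BB}
H. Berestycki and H. Brezis, \emph{On a free boundary problem arising in plasma physics}, Nonlinear Anal. \textbf{4} (1980), 415--436.

\bibitem{BF}
M. S. Berger and L. E. Fraenkel, \emph{Nonlinear desingularization in certain free-boundary problems}, Comm. Math. Phys. \textbf{77} (1980), 149--172.

\bibitem{CF}
L. A. Caffarelli and A. Friedman, \emph{Asymptotic estimates for the plasma problem}, Duke Math. J. \textbf{47} (1980), 705--742.

\bibitem{CLW}
D. Cao, Z. Liu and J. Wei, \emph{Regularization of point vortices for the Euler equation in dimension two}, arXiv:1208.3002.

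\bibitem{CWZ}
D. Cao, G. Wang and W. Zhan, \emph{Desingularization of vortices for two-dimensional steady Euler flows via the vorticity method}, SIAM J. Math. Anal. \textbf{52} (2020), 5363--5388; arXiv:1910.03758.

\bibitem{dVVS}
S. de Valeriola and J. Van Schaftingen, \emph{Desingularization of vortex rings and shallow water vortices by a semilinear elliptic problem}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 409--450; arXiv:1209.3988.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Lin}
C. C. Lin, \emph{On the motion of vortices in two dimensions. I. Existence of the Kirchhoff--Routh function}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 570--575.

\bibitem{MVS}
V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

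\bibitem{SVS}
D. Smets and J. Van Schaftingen, \emph{Desingularization of vortices for the Euler equation}, Arch. Ration. Mech. Anal. \textbf{198} (2010), 869--925; arXiv:0909.1166.

\bibitem{Toland}
J. F. Toland, \emph{A duality principle for non-convex optimisation and the calculus of variations}, Arch. Rational Mech. Anal. \textbf{71} (1979), 41--61.

\bibitem{Turkington}
B. Turkington, \emph{On steady vortex flow in two dimensions. I, II}, Comm. Partial Differential Equations \textbf{8} (1983), 999--1030, 1031--1071.

\bibitem{Willem}
M. Willem, \emph{Minimax theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
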